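\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[margin=1in]{geometry}

\newcommand{\AG}{\mathcal{A}_G}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\mv}{\mathsf{C}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Burge correspondence and Greene's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Burge correspondence assigns a threshold partition to every simple labelled graph. Pappe, Paul and Schilling proved that this partition is a hook
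exactly when the Burge array has no peak and no valley, and asked for the shape of an arbitrary graph. We show that the number of cells outside the
first hook is, up to constant factors, the distance from the array to one without peaks and valleys. We also prove that Greene's theorem holds for all
graphs and all partial sums of the shape up to a factor of two. This factor is optimal: adding one edge can nearly halve the first row, and
approximating the first row within any smaller factor is P-hard.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The \defn{Robinson--Schensted (RS) correspondence} attaches a partition $\nu$ to every word $w$. By the theorems of Schensted~\cite{Schensted} and
Greene~\cite{Greene}, this partition can be read off from $w$ without running the insertion algorithm:
\begin{equation}\label{eq.greene}
	\nu_1+\cdots+\nu_k=I_k(w), \qquad \nu^t_1+\cdots+\nu^t_k=D_k(w).
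\end{equation}
Here $I_k(w)$ and $D_k(w)$ are the largest sizes of a union of $k$ weakly increasing, respectively strictly decreasing, subwords of $w$.

Burge~\cite[Section 4]{Burge} found a variant of this algorithm, the \defn{Burge correspondence}, which turns a simple labelled graph $G$ into a
semistandard tableau. Its input is a two line array $\AG$ listing the edges of $G$. The shape $\lambda_G$ of the tableau is a threshold partition, and one
obtains a bijective proof of Littlewood's expansion of $\prod_{i<j}(1+x_ix_j)$ into Schur functions. Growth diagram proofs of this identity are
given by Schreier-Aigner~\cite{SchreierAigner}. A different correspondence of Burge, based on column insertion, has well-known descriptions by lattice paths (see
for example~\cite{Gansner,BOZ}), but these do not apply to $\lambda_G$.

Pappe, Paul and Schilling~\cite[Problem 2.6]{PPS} asked for a description of $\lambda_G$, with an analogue of Schensted's theorem as the goal. Their main
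theorem~\cite[Theorem 3.7]{PPS} says that $\lambda_G$ is a hook if and only if $\AG$ is \defn{PV-free}, meaning that it avoids two configurations called
peaks and valleys. They also observed that the longest PV-free subarray does not give the first hook in general. We know of no later result on their problem.

\medskip

In this paper, we treat graphs of arbitrary shape. Let $G$ have $r$ edges, let $\lambda=\lambda_G$, and let $\delta(G)$ be the least number of edges that
must be deleted from or added to the standardized Burge array to make it PV-free. We first prove (Theorem~\ref{thm.stable}) that
\begin{equation}\label{eq.stable}
	\tfrac14\,\delta(G)\leqslant r-\lambda_1\leqslant 2\,\delta(G).
\end{equation}
Since $\lambda$ has $2(r-\lambda_1)$ cells outside its first hook, the theorem of Pappe, Paul and Schilling is the statement that the two quantities
in~\eqref{eq.stable} vanish together. Our proof does not use their theorem.

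Next, let $w$ be the bottom row of $\AG$ and $\nu$ its RS shape. We prove (Theorem~\ref{thm.greene}) that
\begin{equation}\label{eq.dominance}
	\nu\cup\nu^t\;\leqslant\;\lambda\;\leqslant\;\lambda^t\;\leqslant\;\nu+\nu^t
\end{equation}
in dominance order. Consequently, for every graph and every $k$,
\begin{equation}\label{eq.sandwich}
	\max\{I_k(w),D_k(w)\}\;\leqslant\;\lambda_1+\cdots+\lambda_k\;\leqslant\; I_k(w)+D_k(w).
\end{equation}
Thus Greene's invariants determine all partial sums of the shape up to a factor of two.

One would like an exact formula in place of~\eqref{eq.sandwich}. We show that none of Schensted's kind exists, and that the factor two is already optimal
for $k=1$ (Theorem~\ref{thm.optimal} and Corollary~\ref{cor.optimal}). Adding a single edge can divide $\lambda_1$ by a number arbitrarily close to two.
Hence, for any class of arrays whatsoever, the size of the largest subarray in that class cannot determine $\lambda_1$ within a smaller factor. By contrast,
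changing one letter of a word changes each partial sum of its RS shape by at most one; the total change of that shape is studied by Bhatnagar and
Linial~\cite{BL}. Moreover, approximating $\lambda_1$ within a factor less than two is P-hard, so no efficient parallel algorithm improves
on~\eqref{eq.sandwich} unless $\mathrm{NC}=\mathrm{P}$. We also show that both~\eqref{eq.stable} and the existence of a characterization by finitely many configurations
fail for two hooks (Proposition~\ref{prop.two}).

The paper is organized as follows. Section~\ref{section.burge} collects the facts about insertion that we use. In Section~\ref{section.hook}, we
prove~\eqref{eq.stable}, and in Section~\ref{section.greene}, we prove~\eqref{eq.dominance}. Section~\ref{section.optimal} contains the constructions showing optimality.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Burge correspondence}
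\label{section.burge}

\subsection{Preliminaries}

We draw partitions in English convention and write $(s,t)$ for the cell in row $s$ and column $t$. The conjugate of $\lambda$ is $\lambda^t$. The
\defn{Durfee rank} $d(\lambda)$ is the number of diagonal cells, and $\lambda$ is a \defn{hook} if $d(\lambda)\leqslant 1$. It is \defn{threshold} if
$\lambda^t_i=\lambda_i+1$ for all $i\leqslant d(\lambda)$.

The partition $\mu+\nu$ has parts $\mu_i+\nu_i$, and $\mu\cup\nu$ has the parts of $\mu$ together with those of $\nu$. For partitions of the same size, $\mu\leqslant\nu$ in
\defn{dominance order} if $\mu_1+\cdots+\mu_k\leqslant \nu_1+\cdots+\nu_k$ for all $k$. Conjugation reverses this order, and
$(\mu+\nu)^t=\mu^t\cup\nu^t$; see~\cite[Section I.1]{Macdonald}.

\subsection{Schensted insertion and Knuth equivalence}

We write $T\leftarrow x$ for Schensted row insertion, $P(w)$ for the insertion tableau of a word $w$, and $\equiv$ for Knuth equivalence.
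The \defn{reading word} $R(T)$ lists the rows of $T$ from bottom to top. The \defn{column word} lists the columns from left to right, each read upwards.
Besides~\eqref{eq.greene}, we use the following standard facts for words with distinct letters~\cite[Chapters 1--3 and Appendix A.2]{Fulton}.
\begin{enumerate}
\item[(K1)] We have $R(T\leftarrow x)\equiv R(T)x$. Knuth equivalence preserves $I_k$ and $D_k$, and is compatible with concatenation and with restriction to the letters in an interval.
\item[(K2)] The reading word and the column word of a skew tableau are Knuth equivalent, and jeu de taquin slides preserve their Knuth class.
\item[(K3)] A bumping path moves weakly left. If $x<x'$ are inserted in this order, the path of $x'$ lies strictly to the right of that of $x$ and ends in a weakly higher row.
\item[(K4)] If $y$ is an increasing word, then $\sh(P(yw))$ arises from $\sh(P(w))$ by adding cells in distinct columns.
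\end{enumerate}
We abbreviate $D=D_1$, so that $D(T):=D(R(T))$ is the number of rows of $T$. We write $T^{\geqslant u}$ for the subword of $R(T)$ formed by the letters
$\geqslant u$, and similarly for other inequalities and for words.

\subsection{Burge insertion and standardization}

\begin{definition}
The \defn{Burge array} of a simple graph $G$ with vertices in $\{1,\ldots,n\}$ and $r$ edges is
\[
	\AG=\begin{bmatrix} a_1&a_2&\dots&a_r\\ b_1&b_2&\dots&b_r\end{bmatrix},
\]
where the edges $(a_j,b_j)$, written with $a_j>b_j$, are sorted by increasing \defn{top} $a_j$ and then by decreasing \defn{bottom} $b_j$.
\end{definition}

The cell \defn{opposite} to $(s,t)$ is $\op(s,t)=(t+1,s)$ if $s\leqslant t$, and $\op(s,t)=(t,s-1)$ if $s>t$. Let $T_0$ be empty. In \defn{step $j$} one forms
$T_{j-1}\leftarrow b_j$. If the new cell is $(s_j,t_j)$, we say that the step \defn{ends} there. One then \defn{records} $a_j$ in the cell $\op(s_j,t_j)$ to obtain $T_j$.
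Burge~\cite{Burge} proved that every $T_j$ is a semistandard tableau of threshold shape. The \defn{shape} of $G$ is $\lambda_G=\sh(T_r)$.

To \defn{standardize} $\AG$, replace the occurrences of each vertex, from left to right, by slightly increasing numbers. This does not change
$\lambda_G$~\cite[Proposition 2.8]{PPS}, nor the numbers $I_k$ and $D_k$ of the bottom row. From now on, an \defn{array} therefore has distinct real entries with
$a_1<\cdots<a_r$ and $a_j>b_j$. After relabelling, every array is the Burge array of a perfect matching. Note that $a_j$ is the largest letter of $T_j$.

\begin{definition}
A step is a \defn{row step} if it ends in the first row, a \defn{column step} if it ends lower down in the first column, and an \defn{inner step} otherwise.
\end{definition}

A row step records at the bottom of the first column, and a column step records at the end of the first row. An inner step lengthens neither. So if $e_j$ is the number of inner steps among the first $j\geqslant 1$ steps, then
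\begin{equation}\label{eq.count}
	\sh(T_j)_1=j-e_j,\qquad D(T_j)=j+1-e_j.
\end{equation}
We put $e=e_r=r-\lambda_1$, where $\lambda=\lambda_G$. The shape is a hook if and only if $e=0$.

\begin{example}\label{ex.pps}
The graph with Burge array $\begin{bmatrix}4&8&8&9&9\\1&3&2&5&2\end{bmatrix}$, taken from~\cite[Remark 3.9]{PPS}, has two row steps, one column step and two inner steps, in this order.
Its shape is $(3,3,2,2)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Graphs of nearly hook shape}
\label{section.hook}

\subsection{Peaks, valleys and splittings}

\begin{definition}[\cite{PPS}]
Indices $i<j<k$ form a \defn{peak} if $b_i\leqslant b_k$, if $j$ is the least index with $b_j>b_k$, and if $a_i\leqslant b_j$. They form a \defn{valley} if
$b_j<b_i$ and $b_j\leqslant b_k<a_j$. An array with neither is \defn{PV-free}.
\end{definition}

Standardization preserves each of these conditions. PV-freeness is not inherited by subarrays, so we introduce a weaker property that is.

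\begin{definition}
A \defn{splitting} of an array is a colouring of its edges in red and blue such that:
\begin{enumerate}
\item[(S1)] the red bottoms increase and the blue bottoms decrease;
\item[(S2)] if a blue edge $i$ precedes a red edge $j$, then $a_i<b_j$;
\item[(S3)] all blue bottoms are smaller than $a_1$.
\end{enumerate}
Recolouring the first edge red preserves these conditions. When the first edge is red, the \defn{centre} is the last red edge with bottom smaller than $a_1$.
The splitting is \defn{centred} if the bottom $z$ of the centre exceeds all blue bottoms. The empty splitting counts as centred.
\end{definition}

A splitting restricts to a splitting of any subarray. By (S2), all edges up to the centre are red. In a centred splitting, every blue bottom is smaller than
the bottom immediately before it, since that one is either blue or at least $z$.

\begin{lemma}\label{lemma.split}
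\mbox{}
\begin{enumerate}
\item An array is PV-free if and only if it has a centred splitting.
\item If there is no inner step, then colouring row steps red and column steps blue gives a centred splitting.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose a centred splitting is given. A red bottom exceeds all earlier bottoms. So in a valley edge $j$ is blue, and edge $k$ can be neither red, by (S2), nor blue,
by (S1). In a peak edge $k$ is blue, so $b_k<z$. Then edge $j$ does not come after the centre, and $b_j\leqslant z<a_i$, a contradiction.

Conversely, in a PV-free array colour an edge red if its bottom exceeds all earlier bottoms. If edge $j$ is blue and $k>j$, then $b_k<b_j$ or $b_k>a_j$, as there is no valley.
This gives (S2). Suppose a blue bottom $b_k$ exceeds $z$. The least $j$ with $b_j>b_k$ is red, so $b_j>a_1$, and $1,j,k$ is a peak. Hence all blue bottoms are smaller than
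$z<a_1$. This gives (S3), and it excludes $b_k>a_j$ for blue $j<k$, which gives (S1).

(2) After step $j$ the first row ends with $b_j$ if the step is red and with $a_j$ if it is blue. These letters increase with $j$, which gives (S2) and the red half of (S1).
All shapes are hooks, so the letter $y$ bumped by a blue $b_j$ lands in the cell $(2,1)$ and is smaller than its previous occupant. For the first blue step that occupant is $a_1$, so
$b_j<y\leqslant z$. From then until the next blue step, the entries of the first row that are smaller than $y$ are at most $b_j$. So the next blue bottom is smaller than $b_j$, and we may repeat the argument.
\end{proof}

\subsection{Stability of the peak and valley condition}

We bound the number of inner steps from both sides.

\begin{proposition}\label{prop.upper}
Suppose that deleting $p$ edges from an array leaves an array $\mathcal S$ with a splitting. Then $e\leqslant 2p+1$. If the splitting is centred, then $e\leqslant 2p$.
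\end{proposition}

\begin{proof}
We may assume that $\mathcal S$ is nonempty and that its first edge $(\alpha,\beta)$ is red. Let its centre be edge $h$ of the full array, with $z=b_h$.
Put $v_h=z$. Put $u_h=z$ if the splitting is centred, and $u_h=\alpha$ otherwise. For $j>h$ define
\[
	(u_j,v_j)=\begin{cases}(u_{j-1},b_j)&\text{if edge $j$ is red,}\\ (b_j,a_j)&\text{if edge $j$ is blue,}\\ (u_{j-1},v_{j-1})&\text{if edge $j$ is deleted.}\end{cases}
\]
Then a red $b_j$ exceeds both $u_{j-1}$ and $v_{j-1}$, and a blue $b_j$ is smaller than $u_{j-1}$. Let $\eta_j$ be the number of entries larger than $v_j$ in the first row of $T_j$, let
$\xi_j=D(T_j^{\geqslant u_j})$, and set
\[
	\Psi_j=j+1-\xi_j+\eta_j .
\]
By~\eqref{eq.count}, $\Psi_j\geqslant e_j$. By (K1), $\xi_j$ never decreases.

\smallskip\noindent
\textbf{Growth of $\Psi$.} A deleted edge raises $\eta$ by at most one, and hence $\Psi$ by at most two. We claim that the edges of $\mathcal S$ do not raise $\Psi$.
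For a blue edge, $\eta_j=0$ and $\xi_j\geqslant\xi_{j-1}+1$, because $b_j$ extends every decreasing subword of $T_{j-1}^{\geqslant u_{j-1}}$.
For a red row step, $\eta_j=0$ and $\xi_j\geqslant\xi_{j-1}+1$, because $a_j$ is the first letter of $R(T_j)$.

Any other red step bumps a letter larger than $v_{j-1}$, after which the first row has at most $\eta_{j-1}-1$ entries larger than $b_j$. For an inner step, this proves the claim.
For a column step, it gives $\eta_j\leqslant\eta_{j-1}$. In that case a longest decreasing subword of $R(T_{j-1})b_j$ ends with $b_j>u_j$, so that
$\xi_j=D(T_{j-1})+1\geqslant\xi_{j-1}+1$. This proves the claim.

\smallskip\noindent
\textbf{The initial value.} Let $p'$ of the first $h$ edges be deleted. It remains to show that $\Psi_h\leqslant 2p'+1$, and $\Psi_h\leqslant 2p'$ in the centred case.
The other $h-p'$ bottoms increase, so the first row of $T_h$ has at least $h-p'$ entries $\leqslant z$. Hence $e_h+\eta_h\leqslant p'$. Since
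$\Psi_h=e_h+\eta_h+D(T_h)-\xi_h$, it suffices to prove
\begin{equation}\label{eq.initial}
	D(T_h)-D(T_h^{\geqslant\alpha})\leqslant p'+1,\qquad D(T_h)-D(T_h^{\geqslant z})\leqslant p'.
\end{equation}

If $z=\beta$, then $h=p'+1$ and $D(T_h)\leqslant p'+2$. The letter $z$ lies in the first row, and either $\alpha$ or the letter bumped by $z$ lies in a lower row. This gives~\eqref{eq.initial}.

Now let $z\neq\beta$ and $T'=T_{h-1}\leftarrow z$. Recording $a_h$ raises the number of rows only if $a_h$ becomes the first letter of the reading word. So it does not raise the left
sides of~\eqref{eq.initial}, and we may replace $T_h$ by $T'$. Since $R(T')\equiv R(T_{h-1})z$, the second inequality follows from the first.
Split a longest decreasing subword of $R(T')$ into its letters $>\alpha$ and its letters $\leqslant\alpha$. The letter $\alpha$ comes after the first part or extends the second part. Therefore
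\[
	D(T')\leqslant D(T'^{\,\geqslant\alpha})+D(T'^{\,\leqslant\alpha})-1,
\]
and we must show $D(T'^{\,\leqslant\alpha})\leqslant p'+2$.

Let $(\alpha,\beta)$ be edge $q+1$. Then $T'^{\,\leqslant\alpha}\equiv R(T_{q+1})\,(b_{q+2}\cdots b_h)^{<\alpha}$.
A decreasing subword takes from the second factor at most $p'-q$ deleted bottoms and at most one red bottom $x$, which satisfies $x>\beta$. We have $D(T_{q+1})\leqslant q+2$,
and we claim that also $D(R(T_{q+1})x)\leqslant q+2$. Otherwise, taking $x$ as the bottom of a $(q+2)$-nd edge gives an array without inner steps whose last step is a column step.
By Lemma~\ref{lemma.split}(2), the blue bottom $x$ would be smaller than the preceding bottom $\beta$. This contradiction completes the proof.
\end{proof}

\begin{proposition}\label{prop.lower}
Every array has a subarray with at least $r-3e$ edges that admits a splitting.
\end{proposition}

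\begin{proof}
For real $u,v$, let $H_j(u,v)$ be the largest size of a subarray of the first $j$ edges that has a splitting in which all tops and all blue bottoms are $>u$, and all red bottoms and
all blue tops are $<v$. Appending edge $j$ in red or in blue shows that
\begin{align}
	H_j(u,v)&\geqslant H_{j-1}(u,b_j)+1 &&\text{if $u<a_j$ and $v>b_j$,}\label{eq.red}\\
	H_j(u,v)&\geqslant H_{j-1}(b_j,v)+1 &&\text{if $u<b_j$ and $v>a_j$.}\label{eq.blue}
\end{align}
Let $X_j(v)$ be the number of entries $<v$ in the first row of $T_j$. Let $Y_j(u)$ be the maximum of $D\big((R(T_j)x)^{>u}\big)$ over all new letters $x$ that exceed the entries of the first row. Put
$\Delta_j(u)=\sh(T_j)_1+1-Y_j(u)$. Inserting such an $x$ does not lengthen the first column of a nonempty tableau, so $\Delta_j(u)\geqslant0$. We prove by induction on $j$ that
\begin{equation}\label{eq.invariant}
	H_j(u,v)\geqslant X_j(v)-\Delta_j(u)-2e_j .
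\end{equation}
Taking $j=r$, $u$ very small and $v$ very large then gives the proposition. For $j=0$ both sides vanish. If $u\geqslant a_j$, then $Y_j(u)=1$ and the right side is at most zero. So let $u<a_j$.

We first show that $\Delta_j(u)+2e_j\geqslant\Delta_{j-1}(u)+2e_{j-1}$. Deleting $a_j$ from $R(T_j)x$ leaves a word Knuth equivalent to $R(T_{j-1})b_jx$, and a decreasing subword contains at most one of
$b_j<x$. Hence $Y_j(u)\leqslant Y_{j-1}(u)+2$, which settles inner steps. In a row step both $b_j$ and $x$ exceed the first row of $T_{j-1}$, so $Y_j(u)\leqslant Y_{j-1}(u)+1$, which suffices.
In a column step we have
\begin{equation}\label{eq.column}
	\Delta_{j-1}(u)=0\quad\text{for $u\leqslant b_j$},\qquad \Delta_j(u)\geqslant\Delta_{j-1}(u)+1\quad\text{for $u\geqslant b_j$}.
\end{equation}
Indeed, $b_j$ extends a longest decreasing subword of $R(T_{j-1})$, which gives the first statement. For the second, $R(T_j)x=R(T_{j-1}\leftarrow b_j)\,a_jx$ ends with its two largest letters in increasing
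order, so $Y_j(u)\leqslant Y_{j-1}(u)$.

Thus~\eqref{eq.invariant} persists if $X_j(v)=X_{j-1}(v)$. Otherwise $X_j(v)=X_{j-1}(v)+1$, and there are two cases.

\smallskip\noindent
\textbf{Case 1:} The insertion of $b_j$ causes the increase. Then $v>b_j$ and $X_{j-1}(v)=X_{j-1}(b_j)$, and we apply~\eqref{eq.red}.

\smallskip\noindent
\textbf{Case 2:} The recording of $a_j$ causes the increase. Then step $j$ is a column step and $v>a_j$. If $u\geqslant b_j$, the right side of~\eqref{eq.invariant} does not grow, by~\eqref{eq.column}.
If $u<b_j$, we apply~\eqref{eq.blue} together with $\Delta_{j-1}(b_j)=0$.
\end{proof}

Let $\delta(G)$ be the least number of edges that must be deleted from or added to the standardization of $\AG$ to obtain a PV-free array. Added edges may have arbitrary new real entries.

\begin{theorem}\label{thm.stable}
Let $G$ be a simple graph with $r$ edges and shape $\lambda$. Then
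\[
	\tfrac14\,\delta(G)\leqslant r-\lambda_1\leqslant 2\,\delta(G).
\]
More precisely, a PV-free array can be reached by deleting at most $3(r-\lambda_1)$ edges and adding at most one.
\end{theorem}

\begin{proof}
Suppose that deleting $p$ edges and adding $p'$ edges gives a PV-free array. By Lemma~\ref{lemma.split}(1), the retained edges have a splitting, which is centred if $p'=0$.
Proposition~\ref{prop.upper} gives $e\leqslant 2(p+p')$.

If $e=0$, then $\delta(G)=0$ by Lemma~\ref{lemma.split}. Let $e\geqslant1$ and take the subarray of Proposition~\ref{prop.lower}, with its first edge red. If it is nonempty, add a red edge
directly after its centre, with bottom slightly smaller than the first top of the subarray. The result has a centred splitting, so it is PV-free. Hence $\delta(G)\leqslant 3e+1\leqslant 4e$.
\end{proof}

\begin{remark}
The constant $2$ cannot be lowered. In Example~\ref{ex.pps} we have $r-\lambda_1=2$, and deleting the third edge leaves a PV-free array. We have not determined the best constant on the left.
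\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Greene's theorem for graphs}
\label{section.greene}

Fix an array with bottom row $w=b_1\cdots b_r$. We show that the recorded letters contribute at most $I_k(w)$ to the first $k$ columns of the shape, and the inserted letters at most $D_k(w)$.

\subsection{The rows in which the steps end}

The following proof inserts into a row that is filled in advance, in the spirit of the skew insertion of Sagan and Stanley~\cite{SaganStanley}.

\begin{lemma}\label{lemma.rows}
A union of $k$ weakly decreasing subwords of $s_1s_2\cdots s_r$ has size at most $I_k(w)$.
\end{lemma}

\begin{proof}
Choose letters $\omega_1,\ldots,\omega_r$, larger than all entries of the array, such that for $j<j'$ we have $\omega_j<\omega_{j'}$ if and only if $s_j\geqslant s_{j'}$.
Let $w^{(i)}$ be the word whose $j$-th letter is the letter that step $j$ inserts into row $i$ if $s_j\geqslant i$, and is $\omega_j$ if $s_j<i$. Then $w^{(1)}=w$, and
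$w^{(i)}=\omega_1\cdots\omega_r$ for large $i$. It suffices to prove $I_k(w^{(i+1)})\leqslant I_k(w^{(i)})$.

Let $a_j^-$ be a new letter slightly smaller than $a_j$, and $\omega_j^+$ a new letter slightly larger than $\omega_j$. Label the cells of row $i$ of $T_r$ as follows. A cell in which step $j$ records gets $a_j$, and a
cell in which step $j$ ends gets $a_j^-$. The labels increase along the row. Append all $\omega_j^+$ with $s_j<i$ in increasing order, and call the resulting increasing word $y$.

Insert $w^{(i)}$ into the one-row tableau $y$. By induction, after $j$ insertions the first row consists of row $i$ of $T_j$, the labels of the cells of that row not yet created, and letters $\omega_l$ or $\omega_l^+$.
The $j$-th insertion bumps
\[
	x_j=\begin{cases} w^{(i+1)}_j&\text{if $s_j>i$,}\\ a_j^-&\text{if $s_j=i$,}\\ \omega_j^+&\text{if $s_j<i$.}\end{cases}
\]
So $P(x_1\cdots x_r)$ is $P(yw^{(i)})$ without its first row. By (K4), its shape is contained in that of $P(w^{(i)})$, and hence $I_k(x_1\cdots x_r)\leqslant I_k(w^{(i)})$.

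Finally, let $j<j'$ and $w^{(i+1)}_j<w^{(i+1)}_{j'}$. We claim that $x_j<x_{j'}$. This is clear if $s_j,s_{j'}$ are both $>i$ or both $\leqslant i$. The only other possibility is
$s_j>i\geqslant s_{j'}$, and then $x_j<a_j<x_{j'}$. Thus $I_k(w^{(i+1)})\leqslant I_k(x_1\cdots x_r)$.
\end{proof}

\subsection{Moving the recorded letters to the front}

Write $x\preceq y$ if the word $x$ can be obtained from $y$ by Knuth moves and by exchanges of adjacent letters that move the smaller letter to the left. This relation is compatible with concatenation.
Such an exchange creates no new decreasing subword, so $x\preceq y$ implies $D_k(x)\leqslant D_k(y)$. We identify a column with its decreasing word.

\begin{lemma}\label{lemma.columns}
Let $C_1,\ldots,C_m$ and $C'_1,\ldots,C'_m$ be the columns of $T$ and of $T\leftarrow b$, padded with empty columns. Let $F_1,\ldots,F_m$ be decreasing words whose letters exceed those of $T\leftarrow b$. Then
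\[
	F_1C'_1\cdots F_mC'_m\;\preceq\; F_1C_1\cdots F_mC_m\,b .
\]
\end{lemma}

\begin{proof}
Let $x_i$ be the letter inserted into row $i$. Suppose that the bumping path starts in column $c$ and ends in column $c'$. For $c'\leqslant t\leqslant c$, let $i(t)$ be the first row in which the path is weakly left of
column $t$. Let $B_t$ be $C_t$ with $x_{i(t)}$ adjoined; this letter is the $i(t)$-th entry of $B_t$ from the top. Then $B_c=C_cb$ and $B_{c'}=C'_{c'}$. For $t>c'$, the column $C'_t$ is $B_t$ without its
$i(t-1)$-th entry $x_{i(t-1)}$.

All letters of $F_t$ and $C_t$ with $t>c$ exceed $b$, so we may move $b$ to the left until it follows $C_c$. It remains to prove
\begin{equation}\label{eq.two}
	B_{t-1}F_tC'_t\preceq C_{t-1}F_tB_t\qquad(c'<t\leqslant c).
\end{equation}
Let $p\geqslant q$ be the lengths of $C_{t-1}$ and $C_t$, and let $j=i(t-1)$. Write $F_t=F^+F^-$, where $F^-$ has length $\min\{|F_t|,p-q\}$.
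Form a skew tableau with left column $C_{t-1}$ in rows $1,\ldots,p$ and right column $F^-B_t$ starting in row $0$. Slide into the empty cell in row $0$.
The top $j-1$ entries of $C_{t-1}$ and $B_t$ stand side by side in $T\leftarrow b$, so the hole first moves down $j-1$ times. It then moves right, because $x_j$ is smaller than the $j$-th entry of $C_{t-1}$, if there is one. By (K2),
\[
	C_{t-1}F^-B_t\equiv B_{t-1}F^-C'_t .
\]
This proves~\eqref{eq.two} if $F^+$ is empty.

Otherwise let $f=|F^+|>0$. Now $F^-B_t$ fills the rows $0,\ldots,p$. Form the skew tableau with right column $F^+F^-B_t$ in rows $0,\ldots,p+f$ and left column $C_{t-1}$ in rows $f+1,\ldots,p+f$.
Perform $f$ slides into the left column. Each one moves $C_{t-1}$ up by one row and moves the lowest letter of the right column to the left. Hence
\[
	C_{t-1}F^+F^-B_t\equiv F^+C_{t-1}F^-B_t\equiv F^+B_{t-1}F^-C'_t .
\]
Moving the smaller letters of $B_{t-1}$ to the left of $F^+$ gives~\eqref{eq.two}.
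\end{proof}

\subsection{The dominance inequalities}

\begin{theorem}\label{thm.greene}
Let $G$ be a simple graph of shape $\lambda$, and let $\nu$ be the RS shape of the bottom row $w$ of $\AG$. Then
\[
	\nu\cup\nu^t\leqslant\lambda\leqslant\lambda^t\leqslant\nu+\nu^t .
\]
In particular, $\max\{I_k(w),D_k(w)\}\leqslant\lambda_1+\cdots+\lambda_k\leqslant I_k(w)+D_k(w)$ for all $k\geqslant1$.
\end{theorem}

\begin{proof}
Let $F_t^{(j)}$ be the decreasing word of those $a_i$ with $i>j$ that are recorded in column $t$. Let $Z_j$ be the word obtained from the column word of $T_j$ by writing $F_t^{(j)}$ in front of column $t$, for every $t$.
Starting from $T_{j-1}\leftarrow b_j$ and the words $F_t^{(j-1)}$ instead gives the same word $Z_j$. So Lemma~\ref{lemma.columns} yields $Z_j\preceq Z_{j-1}b_j$. Hence $Z_r\preceq Z_0w$, and
\[
	\lambda^t_1+\cdots+\lambda^t_k=D_k(Z_r)\leqslant D_k(Z_0)+D_k(w).
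\]

Let $i<j$, and suppose that $a_j$ precedes $a_i$ in $Z_0$. Then $a_j$ is recorded weakly to the left of $a_i$. We claim that $s_j\leqslant s_i$.
Step $j$ records in column $s_j$ if it ends weakly above the diagonal, and in column $s_j-1$ otherwise. So the claim can fail only if $s_j=s_i+1$, step $i$ ends weakly above the diagonal, and step $j$ ends strictly below it.
But then step $i$ records in column $s_i$ below the diagonal, so $T_i$ already contains all cells of row $s_i+1$ below the diagonal. This proves the claim.

Decreasing subwords of $Z_0$ thus give weakly decreasing subwords of $s_1\cdots s_r$. By Lemma~\ref{lemma.rows}, $D_k(Z_0)\leqslant I_k(w)$. With~\eqref{eq.greene} we get $\lambda^t\leqslant\nu+\nu^t$,
and conjugating gives $\nu\cup\nu^t\leqslant\lambda$. Finally, $\op$ maps the first $k$ rows of $\lambda$ injectively into its first $k$ columns, so $\lambda\leqslant\lambda^t$.
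\end{proof}

\begin{example}
In Example~\ref{ex.pps} we have $\nu=(3,2)$, and the theorem reads
\[
	(3,2,2,2,1)\leqslant(3,3,2,2)\leqslant(4,4,2)\leqslant(5,4,1).
\]
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality of the results}
\label{section.optimal}

We first describe arrays whose insertion is easy to follow. We then use them to treat graphs with two hooks and to evaluate Boolean circuits.

\subsection{Programs}

Fix $d\geqslant2$. The tableau of the complete graph on $d+1$ vertices has $d(d+1)$ cells and at most $d+1$ rows. Its shape is threshold, so it is a rectangle with $d$ columns.
Standardize the Burge array of this graph using letters in $(-1,0)$.

\begin{definition}
A \defn{program} extends this array by further edges, called \defn{moves}, whose tops are positive integers. Moves are of two kinds.
\begin{enumerate}
\item For $1\leqslant s\leqslant d$, the move $\mv_s$ has its bottom in the interval $(s-d-2,s-d-1)$, below all earlier letters in that interval. Let $c_s$ be the number of moves $\mv_s$ made so far.
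The move is allowed if $s=1$ or $c_{s-1}>c_s$. Its top is called a \defn{link}.
\item A \defn{probe} has a positive bottom. Its top is called a \defn{token}.
\end{enumerate}
The negative letters form the \defn{core}.
\end{definition}

Every probe in our programs will end in one of the first $d+1$ rows. Under this condition the following description is preserved by each move.
The core fills the top $c_s+d+1$ cells of column $s$, for $s\leqslant d$. These hold the bottoms of the moves $\mv_s$, followed by column $s$ of the rectangle. Below the core these columns contain only tokens.
The other cells of the first $d+1$ rows contain the links and the bottoms of the probes.

Indeed, a probe moves only letters to the right of column $d$. If it ends in row $s$, then it ends weakly above the diagonal, so its token goes to the bottom of column $s$.
The move $\mv_s$ first pushes the core of column $s$ down by one cell: since $c_{s-1}>c_s$, each of these letters is larger than its new left neighbour. After that it moves only tokens, within the first $s$ columns.
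It ends below the diagonal, say in column $s'\leqslant s$, so its link goes to the end of row $s'$. We call the move \defn{straight} if $s'=s$. In that case no letter changes its column.

\begin{lemma}\label{lemma.straight}
Just before a move $\mv_s$ with $s>1$, let $g=c_{s-1}-c_s$ and let column $s$ contain $n$ tokens.
\begin{enumerate}
\item The move is straight if it directly follows a straight move $\mv_{s-1}$.
\item The move is straight if column $s-1$ contains $n'$ tokens smaller than all tokens of column $s$, and $g+n'>n$.
\item Suppose that $g=n$ and that every token of column $s-1$ exceeds every token of column $s$. Then the move is not straight, and exactly the largest token leaves column $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is (K3), applied to the first $d$ columns. Let $h$ be the height of the core in column $s$ before the move. As long as the path stays in column $s$, the $i$-th token is bumped into row $h+i+1$.
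It remains in column $s$ exactly if column $s-1$ has a smaller entry in that row. The core of column $s-1$ has height $h+g$, and (2) and (3) follow.
\end{proof}

The \defn{run} $[s,t]$ is the sequence $\mv_s\mv_{s+1}\cdots\mv_t$. By Lemma~\ref{lemma.straight}(1), an uninterrupted run $[1,t]$ is straight and puts links in rows $1,\ldots,t$.
A probe is \defn{aimed} at a letter if its bottom is slightly smaller than that letter. Suppose that a probe directly follows $[1,t]$ and is aimed at its first link. Then it bumps each link of the run into the next row,
and ends in row $t+1$.

\subsection{Graphs with two hooks}

PV-freeness is a first-order property: it can be stated using quantifiers over vertices, adjacency, and the order of the vertices. So is every condition defined by finitely many configurations like peaks and valleys.

\begin{proposition}\label{prop.two}
\mbox{}
\begin{enumerate}
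\item For every $N$ there is a graph with $4N+7$ edges and Durfee rank two, from which one edge can be deleted so that the shape has $2N$ cells outside its first two hooks.
\item The property $d(\lambda_G)\leqslant2$ is not first-order.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $d=2$. The Durfee rank exceeds two exactly if some probe ends in row $3$.

(1) Make $N+1$ moves $\mv_1$, followed by $N+1$ rounds, each consisting of $\mv_1$, a probe and $\mv_2$. The bottoms of the probes increase and are all slightly smaller than the first link of the first round.
All moves $\mv_2$ are straight by Lemma~\ref{lemma.straight}(2). Each probe bumps the link just recorded and ends in row $2$. If the first probe is deleted, each of the other $N$ probes bumps both links of the preceding round and ends in row $3$.

(2) Make $p\geqslant1$ moves $\mv_1$, then $q$ probes, then $\mv_2$, and one more probe. The bottoms of the probes increase and lie in $(0,1)$.
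If $q<p$, then $\mv_2$ is straight, and the last probe bumps a link from row $1$ and then the link in row $2$ recorded by $\mv_2$. It ends in row $3$. If $q\geqslant p$, the last probe bumps nothing, or it bumps the link recorded by $\mv_2$,
which is the largest letter. So $d(\lambda_G)\leqslant2$ if and only if $q\geqslant p$.

On the subgraphs of the graph with $p=q=N$, the property therefore computes the majority function of $N$ bits, with one bit for each of the first $N$ probes. A first-order sentence is evaluated by Boolean circuits of
bounded depth and polynomial size. Such circuits cannot compute majority~\cite{FSS}.
\end{proof}

\subsection{Circuits}

A \defn{NOR circuit} is a list of $n$ gates. Each gate is either an input with a given truth value, or receives two wires from earlier gates and is true exactly if both of these are false. Deciding the value of the last gate is
P-complete under logarithmic space reductions~\cite[Appendix A.1]{GHR}.

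Fix a circuit and an integer $m\geqslant2n$. We give the last gate some outgoing wires, to be specified later. The gates receive consecutive blocks of columns, in order, starting with column $2$.
A gate with $f$ outgoing wires receives columns
\[
	t-1,\;t,\;\ldots,\;t+\lceil f/m\rceil,
\]
and we call $t$ its \defn{register}. Let $\phi_1,\ldots,\phi_f$ be the registers to which its wires lead. For the last gate these will be columns to the right of its block. Put $\tau_i=t+\lceil i/m\rceil$.

The program treats the gates in order. For each gate it does the following, omitting (G1)--(G4) if $f=0$.
\begin{enumerate}
\item[(G0)] If the gate is an input, make the run $[1,t-1]$ twice, each time followed by a probe aimed at its first link. Omit the second probe if the input is false.
\item[(G1)] Make the run $[1,t]$ $m$ times.
\item[(G2)] Make the run $[1,t-2]$, followed by a probe $\pi_0$ aimed at its first link.
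\item[(G3)] Make the run $L_0=[t,\phi_1-1]$. Its first move is called the \defn{test}.
\item[(G4)] For $i=1,\ldots,f$, make the run $[1,\tau_i-1]$, then a probe $\pi_i$, and then, if $i<f$, the run $[\tau_i,\phi_{i+1}-1]$. We regard these as a single run $L_i$, interrupted by $\pi_i$.
The probe $\pi_1$ is aimed at the bottom of $\pi_0$. For $i>1$, the probe $\pi_i$ is aimed at the first link of $L_{i-1}$.
\end{enumerate}
The test removes one link from row $t$ exactly when the gate is true. Each probe then has to use the link intended for the next probe, so this one missing link redirects all of them.

\begin{lemma}\label{lemma.gate}
Suppose that just before \textup{(G1)} we have $c_{t-1}-c_t=2$, the register contains at most two tokens, and the other columns of the block contain none.
\begin{enumerate}
\item If the register contains fewer than two tokens, then all moves $\mv_s$ of \textup{(G1)--(G4)} are straight, and $\pi_i$ ends in row $\phi_i$ for $1\leqslant i\leqslant f$.
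\item If it contains two tokens, then all these moves except the test are straight, the test ends left of column $t$, and $\pi_i$ ends in row $\tau_i$ for $1\leqslant i\leqslant f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every move $\mv_s$ with $s>1$, other than the test, is preceded in its run by $\mv_{s-1}$, so it is allowed. The runs in (G1) and (G2) are straight and do not change $c_{t-1}-c_t$, so the test is allowed too.
The probe $\pi_0$ ends in row $t-1$ and puts a token in column $t-1$ that is larger than those in the register. By Lemma~\ref{lemma.straight}(2) and (3), the test is straight in case (1), while in case (2) its link goes to a row above row $t$.
In both cases the rest of $L_0$ is straight, because column $t+1$ has no tokens. For each $L_i$ we only need to check that the first move $\mv_{\tau_i}$ after the probe is straight.

After $\pi_0$, rows $1,\ldots,t-1$ contain the bottom of $\pi_0$ and the $t-2$ links of (G2), one in each row. The probe $\pi_1$ bumps each of them down one more row. So it inserts into row $t$ a link that is larger than all links preceding (G2)
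and smaller than the links of $L_0$. For $i>1$, the probe $\pi_i$ bumps the links of $L_{i-1}$ in rows $1,\ldots,t-1$, which no earlier probe has moved. It inserts the last of these into row $t$.

\smallskip\noindent
\textbf{Case 1:} By induction on $i$, the probe $\pi_i$ finds the link of $L_{i-1}$ in row $t$. It follows the links of $L_{i-1}$ down to row $\phi_i-1$. The run $L_i$ has so far reached only row $\tau_i-1<\phi_i$, so $\pi_i$ ends in row $\phi_i$.
It moves no link of $L_i$. Column $\tau_i$ has no tokens, so $\mv_{\tau_i}$ is straight.

\smallskip\noindent
\textbf{Case 2:} By induction on $i$, row $t$ contains no link of $L_{i-1}$ when $\pi_i$ is made. For $i=1$ this is the effect of the test, and for $i>1$ the link was bumped by $\pi_{i-1}$.
So $\pi_i$ bumps the link of $L_i$ from row $t$, follows the links of $L_i$ down to row $\tau_i-1$, and ends in row $\tau_i$. Column $\tau_i$ now has at most $m$ tokens.
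If $\tau_i=t+1$, then $c_t-c_{t+1}\geqslant m+1$ because of (G1). If $\tau_i>t+1$, then column $\tau_i-1$ contains $m$ smaller tokens. Either way, $\mv_{\tau_i}$ is straight by Lemma~\ref{lemma.straight}(2).
\end{proof}

\begin{lemma}\label{lemma.circuit}
The hypotheses of Lemma~\ref{lemma.gate} hold for every gate, and its register contains two tokens before \textup{(G1)} if and only if the gate is true.
\end{lemma}

\begin{proof}
We use induction on the gates. The difference $c_{t-1}-c_t$ changes only through runs that end with $\mv_{t-1}$ or start with $\mv_t$. Before (G1) there are exactly two such runs, and both end with $\mv_{t-1}$.
They come from (G0) for an input, and from the two incoming wires otherwise. Tokens change columns only in tests, so they have not yet moved into or out of the block.
An input receives its tokens in (G0). By Lemma~\ref{lemma.gate}, any other gate receives one token in its register for each wire from a false gate, and no other token in its block.
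\end{proof}

\begin{theorem}\label{thm.optimal}
Let $\varepsilon>0$. Write $\lambda_1(G)$ for the first part of $\lambda_G$.
\begin{enumerate}
\item For arbitrarily large $N$ there are simple graphs $G\subset G'$, differing in one edge, with
\[
	\lambda_1(G)\geqslant2N\qquad\text{and}\qquad\lambda_1(G')\leqslant(1+\varepsilon)N .
\]
\item Given $G$ and $N$, it is P-hard to distinguish $\lambda_1(G)\geqslant2N$ from $\lambda_1(G)\leqslant(1+\varepsilon)N$.
\item Given $G$ and $d$, it is P-complete to decide whether $d(\lambda_G)\leqslant d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t$ be the register of the last gate. Give this gate $N=m^2$ outgoing wires, all leading to column $d=t+m+1$. At the end of the program $c_{d-1}-c_d=N$, so we may append $N$ moves $\mv_d$.
Let $G$ be the resulting graph.

If the last gate is false, then column $d$ contains $N$ tokens before these final moves. The tokens, followed by the $N$ final bottoms, form a decreasing subword of length $2N$, which the letters of the rectangle in column $d$ extend further.
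By (K1) and~\eqref{eq.count}, $\lambda_1(G)\geqslant2N$.

If the last gate is true, then column $d$ contains no tokens, so the final moves are straight. The $N$ tokens of (G4) for the last gate stay in their columns, and there are only $O(n)$ other tokens.
Moreover, $d=O(n+m)$ and $c_1=N+O(nm)$. Counting the cells in the first column gives
\[
	\lambda_1(G)\leqslant d+c_1+O(n)=N+O(nm),
\]
with absolute implied constants. This is at most $(1+\varepsilon)N$ whenever $m\geqslant Kn$, for a constant $K$ depending only on $\varepsilon$.

Take $m=Kn$. The list of moves can be written down with a few counters. If the tops are $1,2,3,\ldots$, a probe aimed at the link $j$ can be given the bottom $j-\frac12$, and a probe aimed at that bottom can be given $j-\frac23$.
Replacing the letters by their ranks, we obtain $G$ in logarithmic space. This proves (2).

For (1), take the circuit consisting of a single input and let $m$ be large. The program for the value false is obtained from the program for the value true by deleting one probe.

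For (3), give the last gate a single outgoing wire with $\phi_1=d+1$, where $d=t+1$, and append nothing. A probe ends in row $d+1$, and so raises the Durfee rank above $d$, exactly if the last gate is false.
The problem lies in P because Burge insertion takes polynomial time.
\end{proof}

We conclude that Theorem~\ref{thm.greene} gives the best possible analogue of Schensted's theorem, in each of three senses. Recall that NC is the class of problems solvable in polylogarithmic time by polynomially many processors.

\begin{corollary}\label{cor.optimal}
Let $F$ be a statistic on simple labelled graphs with $F(G)\leqslant\lambda_1(G)\leqslant c\,F(G)$ for all $G$. Then $c\geqslant2$ under each of the following assumptions:
\begin{enumerate}
\item $F$ does not decrease when an edge is added;
\item $F$ changes by a bounded amount when an edge is added;
\item $F$ is computable in $\mathrm{NC}$, and $\mathrm{NC}\neq\mathrm{P}$.
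\end{enumerate}
The statistic $F(G)=\max\{I_1(w),D_1(w)\}$ satisfies \textup{(1)} and \textup{(2)}, is computable in $\mathrm{NC}$, and achieves $c=2$.
\end{corollary}

\begin{proof}
Under (1) or (2), the graphs of Theorem~\ref{thm.optimal}(1) satisfy
\[
	2N\leqslant c\,F(G)\leqslant c\,F(G')+O(1)\leqslant c(1+\varepsilon)N+O(1).
\]
Let $N\to\infty$ and then $\varepsilon\to0$. If $c<2$, choose $\varepsilon$ with $c(1+\varepsilon)<2$. Then $F$ separates the two cases of Theorem~\ref{thm.optimal}(2), which contradicts (3).

Adding an edge adds one letter to $w$, so the last statistic satisfies (1) and (2). It is computed from longest paths in two acyclic digraphs, which can be done in NC by repeated squaring of matrices. Theorem~\ref{thm.greene} gives $c=2$.
\end{proof}

\begin{remark}
For any class of arrays, the size of the largest subarray of $\AG$ in that class does not decrease when an edge is added. So the failure observed in~\cite[Remark 3.9]{PPS} for PV-free subarrays cannot be repaired by choosing another class.
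\end{remark}

\end{document}
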